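\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\uw}{\underline{w}}
\newcommand{\uE}{\underline{E}}
\newcommand{\oE}{\overline{E}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\err}{\mathsf{err}}
\theoremstyle{plain}
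\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Exactness of bounds for the quadratic process]{When the comparison bound for the Gaussian quadratic process is exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $n\times p$ standard Gaussian matrix and $T\subset\R^p$ a compact set. Han bounded
\[
\sup_{t\in T}\big|n^{-1}\|Gt\|^2-\|t\|^2\big|
\]
in terms of the Gaussian widths of the spherical sections of $T$. He left open which sets $T$ attain the bound, and whether the bound has a dimension-free converse for ellipsoids.

This paper answers both questions. We subtract from the bound an explicit correction, expressed through Gaussian widths of pairs of points of $T$, and prove that the original bound is exact to leading order if and only if the correction is negligible. Geometrically, exactness means that near-maximizers of a Gaussian linear form can be chosen to turn no faster than the form does. No relation between $n$ and $p$ is assumed. For ellipsoids we prove a matching lower bound with the same non-asymptotic error as the upper bound.

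As applications, we show that Gordon's bounds on restricted singular values are attained by every convex cone of large statistical dimension, and we give a closed formula, with a dimension-free error, for the expected spectral norm error of any Gaussian sample covariance.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Main results}

\subsection{An improved bound and a characterization of exactness}

Let $G\in\R^{n\times p}$ have i.i.d.\ $\mathcal N(0,1)$ entries, and put $G_n\equiv G/\sqrt n$. For a compact set $T\subset\R^p$ we study
\[
\sE(T)\equiv\sup_{t\in T}\big|\|G_nt\|^2-\|t\|^2\big|.
\]
With $h\sim\mathcal N(0,I_p)$, let $r(T)\equiv\sup_{t\in T}\|t\|$, $w(T)\equiv\E\sup_{t\in T}\ip ht$ and $d(T)\equiv w^2(T)/r^2(T)$. Two scales will appear throughout:
\[
\fs(T)\equiv r^2(T)\bigg(\sqrt{\frac{d(T)}n}+\frac{d(T)}n\bigg),\qquad
\err(T)\equiv\frac{r^2(T)}{\sqrt n}\sqrt{1\vee\frac{d(T)}n}.
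\]
The first is the order of the classical chaining bound for $\E\sE(T)$. The second is negligible compared with it when $d(T)\to\infty$.

Han \cite{Han} introduced the multiscale quantities
\[
E_{+,\zeta}(T)\equiv\E\sup_{\alpha}\bigg\{\Big(\alpha+\frac1{\sqrt n}\sup_{t\in T,\|t\|=\alpha}\ip ht\Big)^2-\zeta\alpha^2\bigg\},\qquad
E_*(T)\equiv E_{+,1}(T\cup\{0\}),
\]
where $\alpha$ runs over the norms of the points of $T$. Integrating the tails in \cite[Theorems 1.1 and 1.2]{Han} gives
\begin{equation}\label{eq:han}
\E\sE(T)\le E_*(T)+C\err(T)\le\frac{2r(T)w(T)}{\sqrt n}+\frac{w^2(T)}n+C'\err(T),
\end{equation}
and, if $0\in T$, $\E\sup_{t\in T}\|G_nt\|^2\le E_{+,0}(T)+C\err(T)$. (The width in \cite{Han} is an $L^2$ norm; this changes only the constants.) The problem of describing the sets $T$ for which the first inequality in \eqref{eq:han} is exact is posed in \cite{Han}, after Theorem 1.2. Our answer uses the following variant of the Gaussian width.

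\begin{definition}
Let $h'$ be an independent copy of $h$, and let $h_\theta\equiv h\cos\theta+h'\sin\theta$. Put
\[
w_\theta(T)\equiv\frac12\E\sup\big\{\ip ht+\ip{h_\theta}{t'}:\ t,t'\in T,\ \angle(t,t')\le\theta\big\}.
\]
The \emph{stable width} of $T$ is $\uw(T)\equiv\inf_{\theta\in[0,\pi/2]}w_\theta(T)$.
\end{definition}

Taking $t=t'$ gives $\cos(\theta/2)w(T)\le w_\theta(T)\le w(T)$. The two widths $\uw(T)$ and $w(T)$ are close when, after turning $h$ by any angle, one can find a near-maximizer that has turned by at most the same angle.

Let $T_a\equiv\{t\in T:\|t\|\ge a\}$. Lemma \ref{lem:Ebar} below shows that $E_*(T)$ agrees to leading order with
\[
\oE(T)\equiv\sup_{0\le a\le r(T)}\bigg\{\frac{2a\,w(T_a)}{\sqrt n}+\frac{w^2(T_a)}n\bigg\}.
\]
We replace the width in the first term by the stable width, and measure the loss:
\[
\uE(T)\equiv\sup_{0\le a\le r(T)}\bigg\{\frac{2a\,\uw(T_a)}{\sqrt n}+\frac{w^2(T_a)}n\bigg\},\qquad
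\fd(T)\equiv\frac{(E_*(T)-\uE(T))_+}{\fs(T)}.
\]

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that the following hold along every sequence of $(n,p,T)$ with $d(T)\to\infty$.
\begin{enumerate}
\item $\E\sE(T)\le E_*(T)-c\,\fd^5(T)\,\fs(T)+o(\fs(T))$.
\item If $\fd(T)\to0$, then $\E\sE(T)=E_*(T)+o(\fs(T))$.
\end{enumerate}
In particular, $\E\sE(T)=E_*(T)+o(\fs(T))$ if and only if $\fd(T)\to0$.
\end{theorem}

The sequence is arbitrary, so the theorem is uniform in $n$, $p$ and $T$. It assumes no convexity, symmetry or product structure. The fluctuations of $\sE(T)$ are $O(\err(T))$ by \cite[Proposition 4.7]{Han}, so the conclusions also hold in probability.

\subsection{Index sets on the sphere}

For subsets of the sphere the criterion does not involve $n$, and our upper bound takes a more precise form. For $s\in[0,1)$ and $m>0$ let
\[
\cP_{s,m}(T)\equiv\frac1m\E\log\E_{h'}\exp\Big(m\sup_{t\in T}\ip{\sqrt s\,h+\sqrt{1-s}\,h'}t\Big)-\frac m4(1-s^2).
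\]
This tends to $w(T)$ as $m\downarrow0$.

\begin{theorem}\label{thm:sphere}
There are universal constants $c,C>0$ such that, along every sequence with $T\subset\partial B_p$ and $w\equiv w(T)\to\infty$,
\begin{align*}
\E\sup_{t\in T}\|Gt\|&\le\sqrt n+\inf_{s,m}\Big\{\cP_{s,m}(T)+\frac{Cm^2}{\sqrt n}\Big\}+o(w)\\
&\le\sqrt n+w-c\Big(1-\frac{\uw(T)}w\Big)^5(w\wedge\sqrt n)+o(w).
\end{align*}
Conversely, if $\uw(T)/w\to1$, then
\[
\E\sup_{t\in T}\|Gt\|=\sqrt n+w+o(w),\qquad\E\inf_{t\in T}\|Gt\|=(\sqrt n-w)_++o(w).
\]
\end{theorem}

Thus, when $w^2=O(n)$, the Chevet--Gordon bound $\E\sup_{t\in T}\|Gt\|\le\sqrt n+w$ is attained up to $o(w)$ exactly when $\uw(T)\sim w(T)$.

\begin{remark}
In the language of spin glasses, the bound of \cite{Han} is replica symmetric, $\cP_{s,m}$ is Guerra's one-step functional \cite{Gue}, and $\uw\sim w$ is a geometric form of the de Almeida--Thouless condition \cite{AT}. For the discrete cube with $n\asymp p$, the free energy of the associated Hopfield model was recently computed in \cite{CCM,ABC}. Those results concern a particular product set. We know of no earlier criterion for general $T$.
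\end{remark}

\begin{remark}
When the criterion fails, we do not determine the value of $\E\sE(T)$. We do not claim that the exponent $5$ is optimal, and part (2) of Theorem \ref{thm:main} comes without a rate.
\end{remark}

\subsection{Ellipsoids}

For ellipsoids we obtain a converse with no asymptotics. Let $\Sigma\ne0$ be a covariance matrix, let $\hat\Sigma\equiv\Sigma^{1/2}G_n^\top G_n\Sigma^{1/2}$ be the sample covariance, and let $T_\Sigma\equiv\Sigma^{1/2}(B_p)$. Then $\sE(T_\Sigma)=\|\hat\Sigma-\Sigma\|$. Put
\[
\mathsf r(\Sigma)\equiv\frac{\tr\Sigma}{\|\Sigma\|},\qquad\err_\Sigma\equiv\frac{\|\Sigma\|}{\sqrt n}\bigg(1+\sqrt{\frac{\mathsf r(\Sigma)}n}\bigg).
\]

\begin{theorem}\label{thm:ell}
There is a universal constant $C>0$ such that, for all $n$, $p$ and $\Sigma$,
\[
\big|\E\|\hat\Sigma-\Sigma\|-E_*(T_\Sigma)\big|\vee\big|\E\|\hat\Sigma\|-E_{+,0}(T_\Sigma)\big|\le C\err_\Sigma.
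\]
\end{theorem}

A lower bound with dimension-free error, proved by Gaussian process methods, was asked for in \cite[Remark 4]{Han} for the spiked model. Theorem \ref{thm:ell} gives it for every $\Sigma$.

\subsection{Organization}

Section \ref{sec:app} contains applications, and Section \ref{sec:outline} lists our tools and outlines the arguments. The upper and lower bounds for general sets are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and are combined in Section \ref{sec:mainproofs}. Section \ref{sec:ell} treats ellipsoids and can be read on its own. Section \ref{sec:rest} proves the remaining applications.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $B_p$, $\partial B_p$ for the unit ball and sphere. The angle $\angle(t,t')$ lies in $[0,\pi]$, and is $0$ if either vector vanishes. Nets of a set are subsets of it. Constants $c,C$ are universal unless stated otherwise.

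Asymptotic notation refers to a sequence of triples $(n,p,T)$, and we pass to subsequences freely. A quantity is \emph{fixed} if it does not vary along the sequence. The abbreviation w.h.p.\ means with probability tending to one.

\section{Applications}\label{sec:app}

\subsection{Application I: restricted singular values over convex cones}

For a closed convex cone $\mathcal K\subset\R^p$ with metric projection $\Pi$, let $\delta(\mathcal K)\equiv\E\|\Pi h\|^2$ be its statistical dimension \cite{ALMT}.

\begin{theorem}\label{thm:cone}
Let $T=\mathcal K\cap\partial B_p$, and suppose $\delta\equiv\delta(\mathcal K)\to\infty$. Then $\uw(T)\sim w(T)\sim\sqrt\delta$. Consequently, for any sequence of sample sizes,
\begin{gather*}
\E\sup_{t\in T}\|Gt\|=\sqrt n+\sqrt\delta+o(\sqrt\delta),\qquad\E\inf_{t\in T}\|Gt\|=(\sqrt n-\sqrt\delta)_++o(\sqrt\delta),\\
\E\sE(T)\sim2\sqrt{\delta/n}+\delta/n.
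\end{gather*}
\end{theorem}

The upper bound on the supremum and the lower bound on the infimum are Gordon's \cite{Gor}; see \cite{AL} for their role in conic optimization. The vanishing of the infimum above the threshold $\delta=n$ is known from \cite{ALMT}. For the positive orthant, sharp asymptotics of the restricted top eigenvalue were obtained in \cite{MR}. We are not aware of matching bounds for general cones. Note that optimizing over $\mathcal K\cap\partial B_p$ is not a convex problem.

\subsection{Application II: covariance estimation}

Let $\sigma_1,\dots,\sigma_p$ be the eigenvalues of $\Sigma$. For $\lambda>\|\Sigma\|$, let $m_\Sigma(\lambda)\equiv n^{-1}\sum_i\sigma_i/(\lambda-\sigma_i)$, and define
\[
\Lambda_0\equiv\inf_{\lambda>\|\Sigma\|}\lambda\big(1+m_\Sigma(\lambda)\big),\qquad
\Lambda_1\equiv\inf_{\lambda>\|\Sigma\|}\frac\lambda2\Big(m_\Sigma(\lambda)+\sqrt{m_\Sigma^2(\lambda)+4m_\Sigma(\lambda)}\Big).
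\]

\begin{theorem}\label{thm:cov}
For all $n$, $p$ and $\Sigma$,
\[
\big|\E\|\hat\Sigma-\Sigma\|-\Lambda_1\big|\vee\big|\E\|\hat\Sigma\|-\Lambda_0\big|\le C\err_\Sigma.
\]
\end{theorem}

This turns the two-sided estimate of Koltchinskii and Lounici \cite{KL} into a formula, with relative error $O(\mathsf r(\Sigma)^{-1/2})$. Neither term of $\err_\Sigma$ can be dropped. For $\Sigma=I_p$ we have $\Lambda_1=2\sqrt{p/n}+p/n$. If $p=1$, the error is of order $n^{-1/2}$, because $\E|\hat\Sigma-1|\sim2/\sqrt{\pi n}$. If $n=1$, it is of order $\sqrt p$, because $\E\|\hat\Sigma-I_p\|=p+O(1)$.

\begin{remark}
The quantity $\Lambda_0$ is the familiar right edge of the deformed Marchenko--Pastur law. Two-sided bounds by the free probability edge were proved for very general Gaussian matrices in \cite{BCSvH}, which also settled the phase transition conjectured in \cite{Han} for the spiked model. For $\mathsf r(\Sigma)\le n$, their theorem on quadratic models gives an error of order $\|\Sigma\|n^{-1/4}\log^{3/4}(n+p)$, against $\|\Sigma\|n^{-1/2}$ here. Stojnic \cite{Sto} computes the limit of $\E\|\hat\Sigma-\Sigma\|$ when $n/p$ converges and the spectrum of $\Sigma$ stays in a fixed interval.
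\end{remark}

\subsection{Application III: the cube}

It is anticipated in \cite{Han} that the bound is not exact for the cube. The criterion reduces this to a two-point computation.

\begin{proposition}\label{prop:cube}
Let $T=[-1,1]^p$, with $p\to\infty$ and $p=O(n)$. Then $\liminf\fd(T)>0$, and hence $\limsup\E\sE(T)/E_*(T)<1$.
\end{proposition}

\section{Proof outline}\label{sec:outline}

\subsection{Technical tools}

We use the following known results.

\begin{enumerate}[label=(T\arabic*),leftmargin=11mm]
\item\label{T1} \emph{Concentration} \cite{Ver}. If $F$ is a $1$-Lipschitz function of a standard Gaussian vector, then $\var F\le1$ and $\Prob(F\ge\E F+x)\le e^{-x^2/2}$. Hence $\Prob(F\ge y)\ge\eta$ implies $\E F\ge y-\sqrt{2\log(1/\eta)}$. Also, $\E\sup_T|\ip ht|\le w(T)+Cr(T)$.

\item\label{T2} \emph{Chevet, Gordon and Sudakov} \cite{Gor,Ver}. For $T\subset B_p$, $\E\sup_T\|Gt\|\le\sqrt n+w(T)$. For $T\subset\partial B_p$, $\E\inf_T\|Gt\|\ge\sqrt n-1-w(T)$. Every compact $T$ has an $\epsilon$-net with at most $\exp(Cw^2(T)/\epsilon^2)$ points.

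\item\label{T3} \emph{F\"ollmer's drift} \cite{Leh}. Let $F$ be Lipschitz, $m>0$ and $s\in[0,1)$, and let $(B_x)_{x\le1}$ be a Brownian motion with filtration $(\mathcal F_x)$. There is an $\mathcal F_1$-measurable $Y$ with
\[
Y=B_1+m\int_s^1\mu_x\,dx,\qquad\mu_x=\E[\nabla F(Y)\mid\mathcal F_x],
\]
whose law given $B_s$ is proportional to $e^{mF}\,d\mathcal N(B_s,(1-s)I)$. Moreover,
\[
\frac1m\E\log\E\big[e^{mF(B_1)}\mid B_s\big]=\E F(Y)-\frac m2\int_s^1\E\|\mu_x\|^2dx.
\]

\item\label{T4} \emph{Poisson--Dirichlet weights} \cite[Section 2.2]{PanB}. Let $(v_\alpha)_{\alpha\ge1}$ be Poisson--Dirichlet with parameter $\kappa\in(0,1)$. Let $z_\alpha$ be i.i.d.\ marks with law $P$, independent of the weights, and let $Z>0$ be a function with $Z,\log Z\in L^1(P)$. Then
\[
\log\sum_\alpha v_\alpha Z(z_\alpha)-\kappa^{-1}\log\int Z^\kappa dP
\]
is centered, with $L^1$ norm bounded by a constant depending only on $\kappa$. If $\alpha,\bar\alpha$ are drawn independently with probabilities proportional to $v_\alpha Z(z_\alpha)$, then $\Prob(\alpha\ne\bar\alpha)=\kappa$. Given $\alpha\neq\bar\alpha$, the marks $z_\alpha,z_{\bar\alpha}$ are independent with law proportional to $Z^\kappa dP$.

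\item\label{T5} \emph{Ultrametricity} (\cite{PanU}, with the Dovbysh--Sudakov representation \cite{PanB}). Let $(R_{ij})_{i,j\ge1}$ be a random positive semidefinite array with unit diagonal, whose law is invariant under finite permutations of the indices. Suppose it satisfies the Ghirlanda--Guerra identities
\begin{equation}\label{eq:GG}
k\E f\chi(R_{1,k+1})=\E f\cdot\E\chi(R_{12})+\sum_{l=2}^k\E f\chi(R_{1l})
\end{equation}
for all $k\ge2$, all bounded measurable $\chi$, and all bounded measurable functions $f$ of $(R_{ij})_{i,j\le k}$. Then almost surely the two smallest of $R_{12},R_{13},R_{23}$ are equal.
\end{enumerate}

\subsection{Further notation}

Let $w_{\theta,\phi}(T)$ be defined like $w_\theta(T)$, but with the constraint $\angle(t,t')\le\phi$. It is non-decreasing in $\phi$ and in $T$. Since $h_\theta-h_{\theta'}$ has the law of $2\sin(|\theta-\theta'|/2)\,h$,
\begin{equation}\label{eq:lip}
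|w_{\theta,\phi}(T)-w_{\theta',\phi}(T)|\le|\theta-\theta'|\,w(T).
\end{equation}

\subsection{Outline of the proofs}

\emph{Upper bound.} We run Guerra's one-step interpolation for $\ip u{Gt}$. Its remainder is a product of an overlap in $u$ and an overlap in $t$, so it has no sign. For $n\gg w^2$, the first overlap is nearly an affine function of the second. For $n\asymp w^2$, we show that the two are positively correlated, by Panchenko's synchronization \cite{PanM} applied at a contact point as in Mourrat \cite{Mou}. We then pass from $\cP_{s,m}$ to the stable width. This starts from the stochastic representation of the Parisi functional \cite{AC}, and couples two Brownian motions so that they are first equal, then independent, then opposite.

\emph{Lower bound.} Querying $G$ along adaptively chosen directions produces fresh Gaussian vectors, as in Bolthausen's iteration \cite{Bol}. This realizes a Gaussian linear map $Z$ for which $\|Gt\|\approx\sqrt n+\ip{Zt}t$, so we need a point $t$ that nearly maximizes $\ip{Zt}\cdot$. The criterion provides only pairs of near-maximizers. We extract from these a family in which every point can be continued along any Gaussian path with steps of angle $\theta$. A pursuit on the sphere then finds the approximate fixed point.

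\emph{Ellipsoids.} We interpolate a semidefinite relaxation with a resolvent barrier, related to \cite{BSS} and to Lehner's formula \cite{Lehner,Kun}. The idea of interpolating between a Gaussian matrix and its free model comes from \cite{BBvH}. Here the leading terms cancel exactly, and each constraint costs only a constant.

\section{The upper bound}\label{sec:upper}

In this section $T\subset\partial B_p$, $w\equiv w(T)$, $F(y)\equiv\sup_{t\in T}\ip yt$, $s\in[0,1)$ and $m>0$. By approximation we assume in the proofs that $T$ is finite.

\subsection{The interpolation}

Let $\beta>m$, and let $(v_\alpha)$ be Poisson--Dirichlet with parameter $\kappa\equiv m/\beta$. Let $g,g'_\alpha\in\R^n$ and $h,h'_\alpha\in\R^p$ be standard Gaussian, with all variables independent. For $\tau\in[0,1]$ and $a,b\in[0,1-\tau]$, put
\[
g_\alpha\equiv\sqrt a\,g+\sqrt{1-\tau-a}\,g'_\alpha,\qquad h_\alpha\equiv\sqrt b\,h+\sqrt{1-\tau-b}\,h'_\alpha.
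\]
We use two Hamiltonians $H(\omega,\alpha)$, each with finitely many $\omega$.
\begin{enumerate}[label=(\Roman*)]
\item Here $\omega=t\in T$, and $H=\pm(1+\|\sqrt\tau Gt+g_\alpha\|^2)^{1/2}+\ip{h_\alpha}t$.
\item Here $\omega=(u,A)$, where $u$ lies in a finite subset of $\partial B_n$ and $A$ is a cell of a partition of $T$. With $\beta'\equiv1+\log|T|$,
\[
H=\Psi_A(\sqrt\tau G^\top u+h_\alpha)+\ip{g_\alpha}u,\qquad\Psi_A(y)\equiv\frac1{\beta'}\log\sum_{t\in A}e^{\beta'\ip yt}.
\]
\end{enumerate}
Define
\[
\varphi(\tau,a,b)\equiv\frac1\beta\E\log\sum_{\omega,\alpha}v_\alpha e^{\beta H(\omega,\alpha)},
\]
and, for $q\in[0,1]$,
\[
\psi(\tau,q)\equiv\varphi\big(\tau,q(1-\tau),s(1-\tau)\big)+\frac m2\big(\tau+sq(1-\tau)\big).
\]
Write $\langle\cdot\rangle$ for the Gibbs average over independent replicas. For two replicas $(\omega,\alpha)$ and $(\bar\omega,\bar\alpha)$, let $R_u$ be the inner product of the gradients of their Hamiltonians with respect to $g_\alpha$ and $g_{\bar\alpha}$. Define $R_t$ in the same way, using $h_\alpha$ and $h_{\bar\alpha}$. Both lie in $[-1,1]$. By \ref{T4},
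\[
\langle f\rangle_0\equiv\kappa^{-1}\E\langle f\mathbf 1_{\alpha\ne\bar\alpha}\rangle
\]
is the expectation under a probability measure. Under this measure the two replicas are conditionally independent given $(G,g,h)$, so $\langle R_t\rangle_0\in[0,1]$.

\begin{lemma}\label{lem:deriv}
For both Hamiltonians,
\[
\partial_\tau\psi\le-\frac m2\big\langle(R_u-s)(R_t-q)\big\rangle_0,\qquad
\partial_q\psi=-\frac m2(1-\tau)\langle R_u-s\rangle_0.
\]
This remains true if an independent random function of $\omega$ is added to $H$.
\end{lemma}

\begin{proof}
Consider (I), and write $\mathbf 1_=$ and $\mathbf 1_{\ne}$ for the indicators of $\alpha=\bar\alpha$ and $\alpha\ne\bar\alpha$. Between two configurations, the vectors inside the norm have covariance $(\tau R_t+a+(1-\tau-a)\mathbf 1_=)I_n$. The linear terms have covariance $R_t(b+(1-\tau-b)\mathbf 1_=)$. On the diagonal the first covariance is $I_n$ for all parameter values, so the Hessian of the norm does not contribute to the derivatives. Gaussian integration by parts gives
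\begin{align*}
\partial_\tau\varphi&=-\frac\beta2\E\big\langle(R_t-\mathbf 1_=)R_u+1-R_t\mathbf 1_=\big\rangle\\
&=-\frac\beta2\E\big\langle(1-R_u)(1-R_t)\mathbf 1_=+(1+R_uR_t)\mathbf 1_{\ne}\big\rangle\le-\frac m2\langle1+R_uR_t\rangle_0,
\end{align*}
together with $\partial_a\varphi=-\frac m2\langle R_u\rangle_0$ and $\partial_b\varphi=-\frac m2\langle R_t\rangle_0$. The chain rule yields the claim. For (II), exchange the roles of $u$ and $t$.
\end{proof}

At $\tau=0$ the field $g_\alpha$ contributes
\[
\cS_\pm(q)\equiv\frac1m\E\log\E_{g'}\exp\Big(\pm m\big(1+\|\sqrt q\,g+\sqrt{1-q}\,g'\|^2\big)^{1/2}\Big).
\]

\begin{lemma}\label{lem:overlap}
For Hamiltonian (I),
\begin{equation}\label{eq:affine}
\big\langle|R_u-\tau R_t-a|\big\rangle_0\le C(w+m+1)/\sqrt n.
\end{equation}
Moreover, for all $q\in[0,1]$,
\begin{equation}\label{eq:S}
\cS_\pm(q)+\frac m4(1-s^2)+\frac{msq}2\le\pm\sqrt n+\frac m2+C\Big(1+\frac{m^2}{\sqrt n}\Big).
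\end{equation}
\end{lemma}

\begin{proof}
We may assume $w\le\sqrt n$, since otherwise \eqref{eq:affine} is trivial. Condition on $(G,g,h)$. By \ref{T4}, the marks $(g'_\alpha,h'_\alpha)$ of the two replicas are independent, and each has a Gaussian law tilted by $e^{mf}$ for some $\sqrt2$-Lipschitz $f$. By \ref{T3} with $s=0$, we can place $g'_\alpha$ and $g'_{\bar\alpha}$ within distance $\sqrt2m$ of standard Gaussian vectors $z,\bar z$, which are independent of each other and of $(G,g,h)$.

Up to errors of norm $\sqrt2m$, the two vectors inside the norm are therefore the images, under the standard Gaussian matrix $(G,g,z,\bar z)$, of the unit vectors
\[
(\sqrt\tau\,t,\sqrt a,\sqrt{1-\tau-a},0),\qquad(\sqrt\tau\,\bar t,\sqrt a,0,\sqrt{1-\tau-a}).
\]
These have inner product $\tau R_t+a$. Apply \eqref{eq:han} to the set of all such vectors and their sums and differences. After division by $\sqrt n$, the matrix preserves their norms and inner products up to a uniform error $\Delta$, with $\E\Delta\le C(w+1)/\sqrt n$. Since $|R_u|\le1$, it follows that $|R_u-\tau R_t-a|\le C(\Delta+(m+1)/\sqrt n)$. This proves \eqref{eq:affine}.

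Next take $\tau=0$ and let $T$ be a single point. Then
\[
\cS_\pm'(q)=-\frac m2\langle R_u\rangle_0=-\frac{mq}2+O\Big(\frac{m(m+1)}{\sqrt n}\Big),\qquad\cS_\pm(1)=\pm\sqrt n+O(1).
\]
Hence $\cS_\pm(q)\le\pm\sqrt n+\frac m4(1-q^2)+C(1+m^2/\sqrt n)$. Now use $2sq\le s^2+q^2$.
\end{proof}

\subsection{Large samples}

\begin{proposition}\label{prop:large}
For both signs, and all $n$, $T$, $s$ and $m$,
\[
\E\sup_{t\in T}\pm\big(\|Gt\|-\sqrt n\big)\le\cP_{s,m}(T)+C\Big(1+\frac{m(m+w)}{\sqrt n}\Big).
\]
\end{proposition}

\begin{proof}
Use (I) with $\beta>m\vee\log|T|$ and $q=s$. By \eqref{eq:affine}, $R_u-s$ equals $\tau(R_t-s)$ up to an error of mean size $C(w+m+1)/\sqrt n$. Lemma \ref{lem:deriv} then gives $\partial_\tau\psi\le Cm(w+m+1)/\sqrt n$. At one end,
\[
\psi(1,s)\ge\E\sup_{t\in T}\pm\|Gt\|+\frac m2-1.
\]
At the other end, \ref{T4} gives
\[
\psi(0,s)\le\cS_\pm(s)+\cP_{s,m}(T)+\frac m4(1-s^2)+\frac{ms^2}2+1.
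\]
Conclude by \eqref{eq:S}.
\end{proof}

\subsection{The proportional regime}

\begin{proposition}\label{prop:prop}
Suppose $w\to\infty$ and $m\asymp\sqrt n\asymp w$. Then
\[
\E\sup_{t\in T}\|Gt\|\le\sqrt n+\cP_{s,m}(T)+Cm^2/\sqrt n+o(w).
\]
\end{proposition}

\begin{proof}
Fix $\epsilon>0$ and use (II). Let $u$ range over an $\epsilon$-net of $\partial B_n$. Partition $T$ into cells $A$ of diameter at most $\epsilon$, and choose a point $c_A\in A$ in each. By \ref{T2}, this can be done with $e^{O(w^2)}$ pairs $\omega=(u,A)$. Fix $\kappa$ so small that $\beta=m/\kappa$ satisfies $\beta^{-1}\log\#\{\omega\}\le\epsilon w$. Put $R_c\equiv\ip{c_A}{c_{\bar A}}$, so that $|R_t-R_c|\le2\epsilon$.

\medskip\noindent(\textbf{Step 1: a perturbation}). Let $\mathsf K_1,\mathsf K_2,\dots$ enumerate the kernels $R_u^iR_c^l$ with $i,l\ge0$ and $i+l\ge1$. Let $\xi_j(\omega)$ be independent centered Gaussian processes with covariances $\mathsf K_j$. Put $\gamma_j\equiv2^{-j}w^{3/4}$. For $x\in[0,3]^{\mathbb N}$, add $\sum_j\gamma_jx_j\xi_j(\omega)$ to $\beta H$. Call the resulting log-partition function $L$, and call the resulting version of $\psi$ $\psi_x$. Integration by parts gives
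\begin{equation}\label{eq:dx}
\partial_{x_j}\E L=\gamma_j^2x_j\big(1-\E\langle\mathsf K_j\rangle\big)\in[0,6\gamma_j^2].
\end{equation}
Thus $|\psi_x-\psi|=O(\sqrt w)$. By \ref{T4} and \ref{T1}, $\E|L-\E L|\le\nu$ uniformly in all the parameters, for some $\nu\asymp w$. Define
\[
M(\tau)\equiv\max_{q\in[0,1],\,x\in[0,3]^{\mathbb N}}\Big\{\psi_x(\tau,q)-\frac6\beta\sum_j\gamma_j^2(x_j-1)^2\Big\}.
\]
The maximum is attained by compactness, and $M$ is Lipschitz in $\tau$. At a point $\tau\in(0,1)$ of differentiability, $M'(\tau)=\partial_\tau\psi_x(\tau,q)$ for any maximizer $(q,x)$.

By Lemma \ref{lem:deriv}, optimality of $q$ means that $(q'-q)\langle R_u-s\rangle_0\ge0$ for all $q'\in[0,1]$. Take $q'=\langle R_t\rangle_0$. Writing $\cov_0$ for the covariance under $\langle\cdot\rangle_0$, we obtain
\begin{equation}\label{eq:Mprime}
M'(\tau)\le-\frac m2\cov_0(R_u,R_t)\le-\frac m2\cov_0(R_u,R_c)+C\epsilon m.
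\end{equation}

\noindent(\textbf{Step 2: Ghirlanda--Guerra identities at a maximizer}). By \eqref{eq:dx}, every maximizer has $x_j\in[1,3/2]$. By maximality, the second difference of $\E L$ in $x_j$ with step $y\le1$ is at most $12\gamma_j^2y^2$. Letting $y\to0$ gives $\E\langle(\xi_j-\langle\xi_j\rangle)^2\rangle\le12$. Since $L$ is convex in $x_j$, comparing derivatives with difference quotients gives
\[
\gamma_j\E\big|\langle\xi_j\rangle-\E\langle\xi_j\rangle\big|\le12\gamma_j^2y+3\nu/y.
\]
With $y=\sqrt\nu/\gamma_j$, we conclude that $\E\langle|\xi_j-\E\langle\xi_j\rangle|\rangle=O(\sqrt w)=o(\gamma_j)$ for each fixed $j$.

Let $f$ be a bounded function of $k$ replicas $\omega_1,\dots,\omega_k$, and write $\mathsf K_j^{1l}\equiv\mathsf K_j(\omega_1,\omega_l)$. Integration by parts gives
\[
\frac{\E\langle f\xi_j(\omega_1)\rangle-\E\langle f\rangle\E\langle\xi_j\rangle}{\gamma_jx_j}
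=\E\langle f\rangle\E\langle\mathsf K_j^{12}\rangle+\sum_{l=2}^k\E\langle f\mathsf K_j^{1l}\rangle-k\E\langle f\mathsf K_j^{1,k+1}\rangle.
\]
The left side tends to zero. So along any sequence of times and maximizers, every subsequential limit in law of the array of pairs $(R_u,R_c)$ satisfies \eqref{eq:GG}. This holds first for monomials $\chi$ in the two variables, and hence for all bounded measurable $\chi$.

\medskip\noindent(\textbf{Step 3: synchronization}). In such a limit, each of the arrays $R_u$, $R_c$ and $(R_u+R_c)/2$ is ultrametric by \ref{T5}. Suppose the support of the law of $(R_u^{12},R_c^{12})$ contains two points ordered strictly oppositely in the two coordinates. By \eqref{eq:GG} with $k=2$, with positive probability $R_u^{12}<R_u^{13}$ and $R_c^{12}>R_c^{13}$. On this event $R_u^{23}=R_u^{12}$ and $R_c^{23}=R_c^{13}$. Then $R_u+R_c$ is strictly smaller at $23$ than at both $12$ and $13$, a contradiction.

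The support is therefore monotone. The law of $(R_u,R_c)$ under $\langle\cdot\rangle_0$ is dominated by $\kappa^{-1}$ times its law under $\E\langle\cdot\rangle$, so its limits have monotone support too. Thus $\cov_0(R_u,R_c)\ge-o(1)$, uniformly over times and maximizers. By \eqref{eq:Mprime},
\[
M(1)\le M(0)+C\epsilon m+o(w).
\]

\noindent(\textbf{Step 4: the endpoints}). We have $M(1)\ge(1-\epsilon)\E\sup_T\|Gt\|+m/2-o(w)$. At $\tau=0$ we have $H\le F(h_\alpha)+1+\|g_\alpha\|$. So \ref{T4} and \eqref{eq:S} give
\[
M(0)\le\sqrt n+\cP_{s,m}(T)+\frac m2+\frac{Cm^2}{\sqrt n}+\epsilon w+o(w).
\]
Combine the three estimates and let $\epsilon\downarrow0$.
\end{proof}

\subsection{From $\cP_{s,m}$ to the stable width}

\begin{lemma}\label{lem:pair}
With $s=\cos\theta$ and $\lambda=m(1-s)/2$,
\[
\cP_{s,m}(T)\le\frac12\E\sup_{t,t'\in T}\Big\{\ip ht+\ip{h_\theta}{t'}+\lambda\big(\ip t{t'}-s\big)\Big\}.
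\]
\end{lemma}

\begin{proof}
Apply \ref{T3} to $F$. Then $t\equiv\nabla F(Y)$ belongs to $T$ almost surely, and $F(Y)=\ip Yt$. Put $Q(x)\equiv\E\|\mu_x\|^2=\E\ip t{\mu_x}$. Substituting the formula for $Y$ gives
\[
\cP_{s,m}(T)=\E\ip{B_1}t+\frac m2\int_s^1(Q(x)-x)\,dx.
\]
For $y\in[0,(1-s)/2]$, let $B'$ be a Brownian motion whose increments equal those of $B$ on $[0,s+y]$, are independent of them on $[s+y,1-y]$, and are opposite to them on $[1-y,1]$. Then $(B_1,B_1')$ has the law of $(h,h_\theta)$.

Construct $t'$ and $\mu'$ from $B'$ in the same way as $t$ and $\mu$ from $B$. Both $\mu$ and $\mu'$ are martingales in the joint filtration. Conditional independence on the middle interval and the Cauchy--Schwarz inequality give
\begin{align*}
\E\ip t{t'}&=\E\ip{\mu_{1-y}}{\mu'_{1-y}}+\E\ip{t-\mu_{1-y}}{t'-\mu'_{1-y}}\\
&\ge Q(s+y)-\big(1-Q(1-y)\big).
\end{align*}
That is,
\[
\E\ip t{t'}-s\ge[Q(s+y)-(s+y)]+[Q(1-y)-(1-y)].
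\]
The average of the right side over $y$ is $\frac2{1-s}\int_s^1(Q(x)-x)\,dx$. Use the pair $(t,t')$ in the supremum, and average over $y$.
\end{proof}

\begin{proposition}\label{prop:gain}
Let $\epsilon\equiv1-\uw(T)/w>0$. There is an $s\in[0,1)$ such that
\[
\cP_{s,m}(T)\le w-c\epsilon^{5/2}m+C\qquad\text{for all }0<m\le\epsilon w/4.
\]
\end{proposition}

\begin{proof}
Choose $\phi\le\pi/2$ with $w_\phi(T)\le(1-\epsilon/2)w$. Since $w_\phi(T)\ge\cos(\phi/2)w$, we have $\phi\ge2\sqrt\epsilon$. Let $\theta\equiv\phi-\epsilon/4$ and $s\equiv\cos\theta$. Then
\[
1-s\ge c\epsilon,\qquad s-\cos\phi\ge c\epsilon^{3/2},\qquad w_{\theta,\phi}(T)\le(1-\epsilon/4)w,
\]
the last by \eqref{eq:lip}.

Split the supremum in Lemma \ref{lem:pair} according to whether $\angle(t,t')\le\phi$. Half the expected supremum over the pairs that satisfy this is at most $(1-\epsilon/4)w+m/4\le w-3m/4$. Over the other pairs it is at most $w-\lambda(s-\cos\phi)/2\le w-c\epsilon^{5/2}m$. By \ref{T1}, taking the maximum of the two costs an additive constant.
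\end{proof}

\section{The lower bound}\label{sec:lower}

In this section $a_0>0$ is fixed, and
\[
T\subset\{t:a_0\le\|t\|\le1\},\qquad w\equiv w(T)\to\infty,\qquad\uw(T)=w-o(w).
\]
We replace $T$ by a sufficiently fine finite net, which removes all questions of measurability. After this replacement,
\begin{equation}\label{eq:H}
w_{\theta,\theta+o(1)}(T)\ge w-o(w)\qquad\text{for every fixed }\theta\in(0,\pi/2).
\end{equation}
Points of $T$ at distance $o(1)$ make an angle $o(1)$. Let $S_\delta(x)\equiv\{t\in T:\ip xt\ge w-\delta\}$.

\subsection{Continuation of near-maximizers}

The first lemma says that near-maximizers have small entropy; compare \cite{DEZ}.

\begin{lemma}\label{lem:entropy}
If $0\le\delta=o(w)$, there are $\epsilon=o(1)$ and $L=o(w^2)$, with $L\to\infty$, such that w.h.p.\ $S_\delta(h)$ has an $\epsilon$-net with at most $e^L$ points.
\end{lemma}

\begin{proof}
Let $\lambda^2\equiv(\delta+\sqrt w)/w$, which tends to $0$. The function $\Phi(x)\equiv\E_{h'}\sup_T\ip{x+\lambda h'}t$ is $1$-Lipschitz, and $\E\Phi(h)=\sqrt{1+\lambda^2}\,w$. So w.h.p.\ $\Phi(h)\le w+\lambda^2w+\sqrt w$. If $S_\delta(h)$ is nonempty, then $\Phi(h)\ge w-\delta+\lambda\,w(S_\delta(h))$. Hence w.h.p.\ $w(S_\delta(h))\le2\lambda w$. Apply \ref{T2} with $\epsilon=\sqrt\lambda$.
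\end{proof}

\begin{proposition}\label{prop:cont}
Fix $\theta\in(0,\pi/2)$ and $K\in\mathbb N$. There are $\delta=o(w)$ and sets $M_0(x),\dots,M_K(x)\subset S_\delta(x)$, defined for $x\in\R^p$, such that w.h.p.:
\begin{enumerate}
\item $M_0(h)\ne\emptyset$;
\item for every $j<K$ and every $t\in M_j(h)$, there is $t'\in M_{j+1}(h_\theta)$ with $\angle(t,t')\le\theta+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(\textbf{Step 1: removing points with few neighbors}). By \eqref{eq:H} and \ref{T1}, there is $\delta_0=o(w)$ such that w.h.p.\ some pair in $S_{\delta_0}(h)\times S_{\delta_0}(h_\theta)$ makes an angle at most $\theta+o(1)$. Let $N_0(x)$ be a net of $S_{\delta_0}(x)$ with at most $e^L$ points, as in Lemma \ref{lem:entropy}, and let it be empty if there is no such net. Call two points \emph{adjacent} if their angle is at most $\theta+\epsilon_0$. For a suitable $\epsilon_0=o(1)$, the set $N_0(h)\times N_0(h_\theta)$ contains an adjacent pair with probability at least $3/4$.

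Put $\eta\equiv e^{-L}/(8K)$, and define recursively
\[
N_{j+1}(x)\equiv\big\{t\in N_j(x):\ \Prob\big(t\text{ is adjacent to a point of }N_j(h_\theta)\mid h=x\big)\ge\eta\big\}.
\]
Let $p_j$ be the probability that $N_j(h)\times N_j(h_\theta)$ contains an adjacent pair. The probability that some point of $N_j(h)\setminus N_{j+1}(h)$ is adjacent to a point of $N_j(h_\theta)$ is at most $\eta e^L$. Since $(h,h_\theta)$ is exchangeable, $p_{j+1}\ge p_j-2\eta e^L$. Therefore $\Prob(N_K(h)\ne\emptyset)\ge p_K\ge1/2$.

\medskip\noindent(\textbf{Step 2: enlargement}). We choose radii $\rho_j=o(w)$ recursively, starting from $\rho_0\equiv\sqrt w$, and set
\[
M_j(x)\equiv\bigcup_{\|y-x\|<\rho_j}N_{K-j}(y)\subset S_{\delta_0+\rho_j}(x).
\]
Property (1) follows from \ref{T1}, applied to the distance from $\{y:N_K(y)\ne\emptyset\}$.

Suppose $\rho_j$ has been chosen, with $j<K$. By Lemma \ref{lem:entropy}, w.h.p.\ $M_j(h)$ has an $o(1)$-net with at most $e^{L_j}$ points, where $L_j=o(w^2)$ and $L_j\to\infty$. Put
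\[
\rho_{j+1}\equiv\rho_j+\sqrt{2\log(1/\eta)}+2\sqrt{L_j}=o(w).
\]
Condition on $h=x$, and let $t$ be a point of this net. Then $t\in N_{K-j}(y)$ for some $y$ with $\|y-x\|<\rho_j$. Let $A_t$ be the set of $y'$ such that $t$ is adjacent to a point of $N_{K-j-1}(y')$. By the definition of $N_{K-j}$, we have $\Prob(y\cos\theta+h'\sin\theta\in A_t)\ge\eta$. By \ref{T1},
\[
\Prob\big(\dist(h_\theta,A_t)\ge\rho_{j+1}\mid h=x\big)\le e^{-2L_j}.
\]
A union bound shows that w.h.p.\ every point of the net is adjacent to a point of $M_{j+1}(h_\theta)$. This proves (2), with $\delta\equiv\delta_0+\rho_K$.
\end{proof}

\subsection{A pursuit on the sphere}

\begin{proposition}\label{prop:pursuit}
Suppose $n\to\infty$. Then w.h.p.\ there are $t_+,t_-\in T$ with
\[
\|Gt_\pm\|=\big|\sqrt n\,\|t_\pm\|\pm w\big|+o(w).
\]
\end{proposition}

\begin{proof}
Fix $\theta\in(0,\pi/2)$. Put $\gamma\equiv\theta(1-\cos\theta)/3$ and $K\equiv\lceil\pi/\gamma\rceil+1$. Since $p\ge w^2$, we may assume $n,p>K$.

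\medskip\noindent(\textbf{Step 1: Gaussian vectors from $G$}). Let $z_0\sim\mathcal N(0,I_p)$ be independent of $G$. We will choose orthonormal vectors $e_1,\dots,e_K\in\R^p$ in turn, with $e_i$ a function of $z_0,\dots,z_{i-1}$. Write the component of $Ge_i$ orthogonal to $f_1,\dots,f_{i-1}$ as $\chi_if_i$, with $\chi_i\ge0$ and $\|f_i\|=1$. With independent standard normal variables $\xi_{il}$, set
\[
z_i\equiv\Big(I-\sum_{l\le i}e_le_l^\top\Big)G^\top f_i+\sum_{l\le i}\xi_{il}e_l.
\]
Given $z_0$ and $(Ge_l,G^\top f_l,z_l)_{l<i}$, the compression of $G$ to the orthogonal complements of $(e_l)_{l<i}$ and $(f_l)_{l<i}$ is a standard Gaussian matrix. This follows by induction from rotation invariance. Hence $z_0,\dots,z_K$ are i.i.d.\ $\mathcal N(0,I_p)$, and $\chi_i^2$ is chi-squared with $n-i+1$ degrees of freedom.

For $t\in B_p$ in the span of the $e_i$, the vector $Gt$ lies in the span of the $f_i$. Uniformly in such $t$,
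\begin{equation}\label{eq:coord}
\ip{f_i}{Gt}=\chi_i\ip{e_i}t+\ip{z_i}t-\sum_{l\le i}\xi_{il}\ip{e_l}t=\sqrt n\ip{e_i}t+\ip{z_i}t+O_{\Prob}(1).
\end{equation}

\noindent(\textbf{Step 2: the good event}). Index the coordinates of $\R^{K+1}$ by $0,\dots,K$, let $a^0\equiv(1,0,\dots,0)$, and write $Za\equiv\sum_ia_iz_i$. Let $\mathcal A_0\equiv\{a^0\}$. For $a\in\mathcal A_j$, consider the unit vectors supported on the coordinates $0,\dots,j+1$ that make the angle $\theta$ with $a$. Let $\mathcal B_j(a)$ be a finite $\gamma$-net of these, in angular distance, and let $\mathcal A_{j+1}\equiv\bigcup_{a\in\mathcal A_j}\mathcal B_j(a)$.

These sets are fixed and finite. For $a'\in\mathcal B_j(a)$, the pair $(Za,Za')$ has the law of $(h,h_\theta)$. So w.h.p.\ the conclusions of Proposition \ref{prop:cont} hold for all these pairs at once. By \ref{T2} and \ref{T1}, also w.h.p.
\begin{equation}\label{eq:Zt}
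\sup_{t\in T}\|Z^\top t\|\le w+o(w).
\end{equation}

\noindent(\textbf{Step 3: the pursuit}). Choose $t^0\in M_0(Za^0)$. Suppose $a^j\in\mathcal A_j$ and $t^j\in M_j(Za^j)$ have been chosen. Choose $e_{j+1}$ so that $t^j$ lies in the span of $e_1,\dots,e_{j+1}$. Define the unit vectors
\[
c^j\equiv\|t^j\|^{-1}\big(0,\ip{e_1}{t^j},\dots,\ip{e_{j+1}}{t^j},0,\dots,0\big),\qquad b^j\equiv a^0\sin\theta+c^j\cos\theta.
\]
If $\angle(a^j,b^j)\le\theta$, stop. Otherwise move from $a^j$ towards $b^j$: choose $a^{j+1}\in\mathcal B_j(a^j)$ with
\[
\angle(a^{j+1},b^j)\le\angle(a^j,b^j)-\theta+\gamma.
\]
Then choose $t^{j+1}\in M_{j+1}(Za^{j+1})$ with $\angle(t^j,t^{j+1})\le\theta+o(1)$. All choices follow a fixed measurable rule. If the procedure stops, or a choice is impossible, the remaining $e_i$ are chosen by a fixed rule as well. This respects the order of dependence required in Step 1.

On the good event no choice is impossible. The map $c^j\mapsto b^j$ multiplies arc lengths by $\cos\theta$, so $\angle(b^j,b^{j+1})\le(\theta+o(1))\cos\theta$. Thus $\angle(a^j,b^j)$ decreases by at least $2\gamma-o(1)\ge\gamma$ at each step. The procedure therefore stops at some $j<K$.

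\medskip\noindent(\textbf{Step 4: the value}). At the stopping time $\ip{a^j}{Z^\top t^j}\ge w-o(w)$. With \eqref{eq:Zt}, this gives $\|Z^\top t^j-wa^j\|=o(w)$. Also $\|a^j-c^j\|\le2\theta$, because $\angle(b^j,c^j)=\theta$. By \eqref{eq:coord}, the coordinate vector of $Gt^j$ is within $2\theta w+o(w)$ of $(\sqrt n\|t^j\|+w)c^j$.

Running the same procedure with $-z_i$ in place of $z_i$ gives $(\sqrt n\|t^j\|-w)c^j$ instead. Since $\theta>0$ is arbitrary, a diagonal argument completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sphere}}\label{sec:mainproofs}

\subsection{Proof of Theorem \ref{thm:sphere}}

For the first inequality, take any sequence of parameters $(s,m)$. By Jensen's inequality $\cP_{s,m}(T)\ge w-m/4$. So if $m=o(w)$ or $m\ge\sqrt n$, the claim follows from \ref{T2}, provided $C\ge1$. Otherwise, along a subsequence, $w=O(m)$ and $m<\sqrt n$. If $w^2=o(n)$, use Proposition \ref{prop:large} and $mw\le m^2+w^2$. If $w^2\asymp n$, use Proposition \ref{prop:prop}.

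For the second inequality, let $\epsilon\equiv1-\uw(T)/w$. If $\epsilon=0$, let $m\downarrow0$. Otherwise apply Proposition \ref{prop:gain} with $m=c'\epsilon^{5/2}(w\wedge\sqrt n)$, for a small universal $c'$.

The converse is trivial when $n=o(w^2)$, since $\E\sup_T\|Gt\|\ge w$ and $\E\inf_T\|Gt\|\le\sqrt n$. Otherwise we may assume $n\to\infty$. Proposition \ref{prop:pursuit}, with \ref{T1} and \ref{T2}, gives the claim for the supremum, and for the infimum when $w\le\sqrt n$. If $w>\sqrt n$, add rows to $G$ until there are $\lceil w^2\rceil$ of them. This can only increase the infimum, and the new infimum has mean $o(w)$. \qed

\medskip
We record a consequence. If $T\subset\partial B_p$, $w\to\infty$ and $w^2=O(n)$, then for both signs
\begin{equation}\label{eq:squared}
\E\sup_{t\in T}\pm\big(\|Gt\|^2-n\big)\le2\sqrt n\,w+w^2-c\epsilon^5\sqrt n\,w+o(\sqrt n\,w).
\end{equation}
For the plus sign, square the bound in Theorem \ref{thm:sphere}, using \ref{T1} and $(w\wedge\sqrt n)(w+\sqrt n)\ge\sqrt n\,w$. For the minus sign with $w>\sqrt n$, the left side is at most $n$, which suffices. If $w\le\sqrt n$, use $n-\|Gt\|^2\le2\sqrt n(\sqrt n-\|Gt\|)$ and $Cmw\le(C^2m^2+w^2)/2$ in Proposition \ref{prop:large}. Then apply Proposition \ref{prop:gain} with $m=c'\epsilon^{5/2}w$.

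\subsection{Proof of Theorem \ref{thm:main}}

By homogeneity we take $r(T)=1$. Write $w\equiv w(T)\to\infty$ and $J\equiv\lceil\sqrt w\rceil$, and drop $T$ from $\fs$, $\fd$, $\sE$, $E_*$, $\oE$ and $\uE$.

\begin{lemma}\label{lem:Ebar}
$E_*=\oE+o(\fs)$.
\end{lemma}

\begin{proof}
Let $y\equiv\sup_{T_a}\ip ht$. The variable whose mean defines $E_*$ is at least $2ay/\sqrt n+y_+^2/n$. To see this, take $\alpha$ to be the norm of the maximizer if $y\ge0$, and $\alpha=0$ otherwise. Jensen's inequality gives $E_*\ge\oE$.

Conversely, for $\alpha\in[i/J,(i+1)/J]$, the supremum over the section of radius $\alpha$ is bounded in absolute value by $F_i\equiv\sup_{T_{i/J}}|\ip ht|$. By \ref{T1}, $\max_{i<J}(F_i-w(T_{i/J}))_+$ has $L^2$ norm $O(\sqrt J)$. Hence
\[
E_*\le\oE+C\Big(\frac w{J\sqrt n}+\frac{\sqrt J}{\sqrt n}+\frac{\sqrt J\,w+J}n\Big)=\oE+o(\fs).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (1)]
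By \eqref{eq:han} we may assume $\fd\to\epsilon>0$. Since $\oE-\uE\le2w/\sqrt n$, this forces $\epsilon\le2$ and $w^2=O(n)$.

Cut $T$ into the shells $\{t\in T:i/J\le\|t\|\le(i+1)/J\}$. By the Gaussian Poincar\'e inequality, the supremum of $\pm(\|G_nt\|^2-\|t\|^2)$ over a shell has variance $O(1/n)$. So there are a shell $S$, with inner radius $a=i/J$, and a sign such that
\[
\E\sE\le\mathcal M+o(\fs),\qquad\mathcal M\equiv\E\sup_{t\in S}\pm\big(\|G_nt\|^2-\|t\|^2\big).
\]
Let $V\equiv2a\,w(S)/\sqrt n+w^2(S)/n$. Then $V\le\oE$, and $\mathcal M\le V+o(\fs)$ by \eqref{eq:han}. If $V\le\oE-\epsilon\fs/2$, we are done. Otherwise, since $S\subset T_a$,
\begin{equation}\label{eq:shell}
\frac{2a\,(w(S)-\uw(S))}{\sqrt n}\ge V-\uE\ge\Big(\frac\epsilon2-o(1)\Big)\fs.
\end{equation}
In particular $a$ is bounded away from $0$, and $w(S)\asymp w$.

Let $\hat S\equiv\{t/\|t\|:t\in S\}$, $\hat w\equiv w(\hat S)$ and $\hat\epsilon\equiv1-\uw(\hat S)/\hat w$. All norms in $S$ equal $a(1+o(1))$, and angles are unchanged by normalization. Therefore
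\begin{gather*}
a\hat w=w(S)+o(w),\qquad a\,\uw(\hat S)=\uw(S)+o(w),\\
\mathcal M=a^2\E\sup_{t\in\hat S}\pm\big(\|G_nt\|^2-1\big)+o(\fs).
\end{gather*}
Now \eqref{eq:shell} gives $\hat\epsilon a^2\hat w/\sqrt n\ge(\epsilon/4-o(1))\fs$. Since $a^2\hat w/\sqrt n\le(1+o(1))\fs$, also $\hat\epsilon\ge\epsilon/4-o(1)$. By \eqref{eq:squared},
\[
\mathcal M\le V-c\hat\epsilon^5a^2\hat w/\sqrt n+o(\fs)\le\oE-c'\epsilon^5\fs+o(\fs).\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (2)]
The upper bound is \eqref{eq:han}. For the lower bound, choose $a$ with
\[
\frac{2a\,\uw(T_a)}{\sqrt n}+\frac{w^2(T_a)}n\ge\oE-o(\fs).
\]
Suppose first that $a\,w(T_a)/\sqrt n=o(\fs)$, so that $\oE\le w^2/n+o(\fs)$. Let $t\in T$ maximize the inner product with the first row of $G$. This $t$ is independent of the other rows, so $\E(\|Gt\|^2-n\|t\|^2)\ge w^2-1$. Hence $\E\sE\ge\oE-o(\fs)$.

Otherwise, along a subsequence, $w^2=O(n)$, $a$ is bounded away from $0$, and $w(T_a)\asymp w$. The definition of $\oE$ and the choice of $a$ then give $\uw(T_a)=w(T_a)-o(w)$. By Proposition \ref{prop:pursuit}, w.h.p.\ some $t\in T_a$ satisfies $\|Gt\|=\sqrt n\|t\|+w(T_a)+o(w)$. For this $t$,
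\[
\|G_nt\|^2-\|t\|^2\ge\frac{2a\,w(T_a)}{\sqrt n}+\frac{w^2(T_a)}n-o(\fs)\ge\oE-o(\fs).
\]
Since $\sE\ge0$, the same bound holds for $\E\sE$.
\end{proof}

\section{Proofs of Theorems \ref{thm:ell} and \ref{thm:cov}}\label{sec:ell}

\subsection{An interpolation with constant error}

\begin{proposition}\label{prop:sdp}
Let $\rho_0\succ0$ be a $p\times p$ matrix with trace one, and let $Q$ be symmetric. Let $\mathcal D\equiv\{\rho\succeq0:\tr\rho=1,\ \tr Q\rho=\tr Q\rho_0\}$. Then
\[
\E\max_{\rho\in\mathcal D}\big(\tr G\rho G^\top\big)^{1/2}\ge\sqrt n+\tr\rho_0^{1/2}-20.
\]
\end{proposition}

\begin{proof}
For an $n\times p$ matrix $A$, let $X(A)\equiv\left(\begin{smallmatrix}0&A\\A^\top&0\end{smallmatrix}\right)$. Let $P_0\equiv\diag(I_n/n,\rho_0)$. Let $\mathcal L$ be the span of $\diag(I_n,0)$, $\diag(0,I_p)$ and $\diag(0,Q)$. For $b>0$ define
\[
\Psi(A,b)\equiv\min\big\{\tr(LP_0)+b\tr(L-X(A))^{-1}:\ L\in\mathcal L,\ L\succ X(A)\big\}.
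\]
The objective has a positive definite Hessian in $L$. It diverges at the boundary, and also at infinity because $P_0\succ0$. So the minimizer $L$ is unique and depends smoothly on $(A,b)$.

Put $R\equiv(L-X(A))^{-1}$ and $P\equiv bR^2$. Stationarity says that $\tr(L'P)=\tr(L'P_0)$ for all $L'\in\mathcal L$. In block form, this gives
\begin{equation}\label{eq:stat}
\tr P_{11}=1,\qquad P_{22}\in\mathcal D,\qquad b\|R\|^2\le\tr P=2.
\end{equation}

\noindent(\textbf{Step 1: the endpoints}). Since $\|L^{1/2}P_0^{1/2}-L^{-1/2}\|_F^2\ge0$,
\[
\Psi(0,1)\ge2\tr P_0^{1/2}=2\big(\sqrt n+\tr\rho_0^{1/2}\big).
\]
Stationarity also gives $\Psi(A,b)=2\tr(AP_{21})+2b\tr R$. By $P\succeq0$, the Cauchy--Schwarz inequality and \eqref{eq:stat},
\[
\Psi(A,b)\le2\max_{\rho\in\mathcal D}\big(\tr A\rho A^\top\big)^{1/2}+2(n+p)\sqrt{2b}.
\]

\noindent(\textbf{Step 2: the derivative}). We have $\partial_b\Psi=\tr R$. The second derivative of $\tr M^{-1}$ at $M=R^{-1}$ in the direction $D$ is $2\|R^{1/2}DR\|_F^2$. Partial minimization replaces a Hessian by its Schur complement. So the second derivative of $\Psi$ in the direction $A'$ is
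\[
2b\min_{L'\in\mathcal L}\big\|R^{1/2}(X(A')-L')R\big\|_F^2.
\]
Let $D\equiv X(G')$ with $G'$ standard Gaussian. Let $\Pi$ be the orthogonal projection onto $R^{1/2}\mathcal LR$, a space of dimension at most $3$. Then the Laplacian of $\Psi$ in $A$ satisfies
\[
\tfrac12\Delta\Psi=\E'\tr(PDRD)-b\E'\big\|\Pi(R^{1/2}DR)\big\|_F^2.
\]
A direct computation gives
\[
\E'DRD=\begin{pmatrix}(\tr R_{22})I_n&R_{12}\\R_{21}&(\tr R_{11})I_p\end{pmatrix}.
\]
By \eqref{eq:stat}, the first term is therefore $\tr R+2\tr(P_{21}R_{12})$. This is at least $\tr R-2\|R\|$, because $P_{21}$ has trace norm at most $(\tr P_{11}\tr P_{22})^{1/2}=1$.

For any matrix $Y$ with $\|Y\|_F=1$,
\[
\E'\ip Y{R^{1/2}DR}^2\le2\|R^{1/2}YR\|_F^2\le2\|R\|^3.
\]
So the second term is at most $6b\|R\|^3\le12\|R\|$. Altogether,
\[
\tfrac12\Delta\Psi-\partial_b\Psi\ge-14\|R\|\ge-14\sqrt{2/b}.
\]
The derivatives of $\Psi$ used here are bounded when $b$ is bounded away from $0$. Gaussian integration by parts thus gives
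\[
\frac d{d\tau}\E\Psi(\sqrt\tau G,1-\tau)\ge-14\sqrt{\frac2{1-\tau}}.
\]
Integrate over $[0,1)$, and use Step 1 and $14\sqrt2<20$.
\end{proof}

\subsection{Conclusion}

Restricting to the range of $\Sigma$, we may assume $\Sigma=\diag(\sigma_i)\succ0$. Let $\zeta\in\{0,1\}$.

\medskip\noindent(\textbf{Step 1: a variational form of $\Lambda_\zeta$}). For a probability vector $q$, put $\alpha\equiv(\sum_i\sigma_iq_i)^{1/2}$ and $y\equiv\sum_i\sqrt{\sigma_iq_i}$. For $x\in(0,1)$ let $c_x\equiv(1-x)^{-1}-\zeta>0$. Then
\begin{equation}\label{eq:young}
\Big(\alpha+\frac y{\sqrt n}\Big)^2-\zeta\alpha^2=\inf_{0<x<1}\Big\{c_x\alpha^2+\frac{y^2}{nx}\Big\}.
\end{equation}
The expression in braces is concave in $q$ and convex in $x$. Its maximum over $q$ is the top eigenvalue $z_x$ of a rank-one perturbation of $c_x\Sigma$. This eigenvalue is determined by
\[
z_x>c_x\|\Sigma\|,\qquad\sum_i\frac{\sigma_i}{z_x-c_x\sigma_i}=nx.
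\]
With $\lambda=z_x/c_x$, the equation reads $m_\Sigma(\lambda)=xc_x$. As $x$ runs over $(0,1)$, $\lambda$ runs over $(\|\Sigma\|,\infty)$. Eliminating $x$ gives $c_x=1+m_\Sigma(\lambda)$ if $\zeta=0$, and $c_x^2=(1+c_x)m_\Sigma(\lambda)$ if $\zeta=1$. So the minimax theorem yields
\begin{equation}\label{eq:Lambda}
\Lambda_\zeta=\inf_xz_x=\max_q\Big\{\Big(\alpha+\frac y{\sqrt n}\Big)^2-\zeta\alpha^2\Big\}.
\end{equation}

\noindent(\textbf{Step 2: the lower bound}). Take $q$ with positive entries. Apply Proposition \ref{prop:sdp} with $\rho_0=\diag(\sigma_iq_i)/\alpha^2$ and $Q=\Sigma^{-1}$; note that $\tr\rho_0^{1/2}=y/\alpha$. For $\rho\in\mathcal D$, the matrix $\alpha^2\Sigma^{-1/2}\rho\Sigma^{-1/2}$ is positive semidefinite with trace one. Hence
\[
\lambda_{\max}(\hat\Sigma-\zeta\Sigma)\ge\alpha^2\big(n^{-1}\tr G\rho G^\top-\zeta\big).
\]
By Jensen's inequality,
\begin{align*}
\E\lambda_{\max}(\hat\Sigma-\zeta\Sigma)&\ge\Big(\alpha+\frac{y-20\alpha}{\sqrt n}\Big)_+^2-\zeta\alpha^2\\
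&\ge\Big(\alpha+\frac y{\sqrt n}\Big)^2-\zeta\alpha^2-40\err_\Sigma,
\end{align*}
where we used $\alpha^2\le\|\Sigma\|$ and $y^2\le\tr\Sigma$. By \eqref{eq:Lambda}, $\E\|\hat\Sigma-\zeta\Sigma\|\ge\Lambda_\zeta-40\err_\Sigma$.

\medskip\noindent(\textbf{Step 3: comparison with $E_{+,\zeta}$}). We have $E_{+,\zeta}(T_\Sigma)=\E\mathsf F(h)$, where
\[
\mathsf F(h)\equiv\max_{v\in B_p}\Big\{\big(\|\Sigma^{1/2}v\|+n^{-1/2}|\ip h{\Sigma^{1/2}v}|\big)^2-\zeta\|\Sigma^{1/2}v\|^2\Big\}.
\]
Fix $x$, and let $\xi\equiv\sum_i\sigma_i(h_i^2-1)/(z_x-c_x\sigma_i)$. On the event $\{\xi\le0\}$, the Cauchy--Schwarz inequality gives
\[
\ip h{\Sigma^{1/2}v}^2\le nx\sum_i(z_x-c_x\sigma_i)v_i^2,
\]
so $\mathsf F(h)\le z_x$ by \eqref{eq:young}. The variable $\xi$ is centered and satisfies $\E\xi^4\le15(\E\xi^2)^2$, so this event has probability at least a universal constant. The Gaussian Poincar\'e inequality gives $\var\mathsf F(h)\le C\err_\Sigma^2$. By Chebyshev's inequality, $\E\mathsf F(h)\le z_x+C\err_\Sigma$. Now minimize over $x$.

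Combining Steps 2 and 3 with the upper bounds of \cite{Han}, we obtain
\[
\Lambda_\zeta-40\err_\Sigma\le\E\|\hat\Sigma-\zeta\Sigma\|\le E_{+,\zeta}(T_\Sigma)+C\err_\Sigma\le\Lambda_\zeta+C'\err_\Sigma.
\]
This proves both theorems. \qed

\section{Remaining proofs for Section \ref{sec:app}}\label{sec:rest}

\subsection{Proof of Theorem \ref{thm:cone}}

We have $\|\Pi x\|=(\sup_T\ip xt)_+$ and $\ip x{\Pi x}=\|\Pi x\|^2$. By \ref{T1}, $\|\Pi h\|=\sqrt\delta+O_{\Prob}(1)$ and $w\equiv w(T)=\sqrt\delta+O(1)$.

Fix $\theta\in(0,\pi/2]$. The projection onto a convex set is firmly nonexpansive, and $\E\ip{\Pi h}{h_\theta}=\delta\cos\theta$. Hence
\[
\E\|\Pi h-\Pi h_\theta\|^2\le\E\ip{\Pi h-\Pi h_\theta}{h-h_\theta}=2(1-\cos\theta)\delta.
\]
The variable $\|\Pi h-\Pi h_\theta\|$ is $2$-Lipschitz in $(h,h')$. So w.h.p.\ the maximizers $\Pi h/\|\Pi h\|$ and $\Pi h_\theta/\|\Pi h_\theta\|$ make an angle at most $\theta+o(1)$. Thus $w_{\theta,\theta+o(1)}(T)\ge w-o(w)$.

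Now fix $\eta>0$. Each $\phi\in[0,\pi/2]$ either is less than $2\eta$ or satisfies $\eta\le\phi-\theta\le2\eta$ for some positive multiple $\theta$ of $\eta$. In the first case use $w_{0,0}(T)=w$. In both cases \eqref{eq:lip} gives $w_\phi(T)\ge(1-2\eta)w-o(w)$, uniformly in $\phi$. So $\uw(T)\sim w$. The remaining claims follow from Theorems \ref{thm:main} and \ref{thm:sphere} and Lemma \ref{lem:Ebar}. \qed

\subsection{Proof of Proposition \ref{prop:cube}}

Rescale to $T=p^{-1/2}[-1,1]^p$. Then $w=\sqrt{2p/\pi}$ and $\oE=2w/\sqrt n+w^2/n$. Fix a small $\eta>0$. W.h.p., every $t\in T$ with $\ip ht\ge(1-\eta)w$ satisfies
\[
\sum_i|h_i|\big(1-\sqrt p\,t_i\sgn h_i\big)\le2\eta p.
\]
Also, w.h.p.\ at most $\sqrt\eta\,p$ coordinates have $|h_i|\le\sqrt\eta$. Together these give $\|t-p^{-1/2}\sgn h\|^2\le8\sqrt\eta$.

The signs of $h$ and $h_{\pi/4}$ differ in a fraction $1/4+o(1)$ of the coordinates, so the two sign vectors make an angle $\pi/3+o(1)$. For small $\eta$, therefore, w.h.p.\ no pair at angle at most $\pi/4$ has both values above $(1-\eta)w$. By \ref{T1}, $\uw(T_a)\le w_{\pi/4}(T)\le(1-c)w$ for every $a$. So $\oE-\uE\ge2cw/\sqrt n$, which is of order $\fs(T)$ when $p=O(n)$. Apply Lemma \ref{lem:Ebar} and Theorem \ref{thm:main}. \qed

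\end{document}
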